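\documentclass[reqno,11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\vs}{\varsigma}
\newcommand{\bu}{\mathbf u}
\newcommand{\bh}{\mathbf h}
\newcommand{\bd}{\mathbf d}
\newcommand{\be}{\mathbf e}
\newcommand{\bff}{\mathbf f}
\newcommand{\bn}{\mathbf n}
\newcommand{\bK}{\mathbf K}
\newcommand{\bpi}{\boldsymbol\pi}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathrm D}
\newcommand{\J}{\mathcal J}
\newcommand{\sN}{\mathsf N}
\newcommand{\sR}{\mathsf R}
\newcommand{\sB}{\mathsf B}
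\newcommand{\sG}{\mathsf G}
\newcommand{\sH}{\mathsf H}
\newcommand{\sY}{\mathsf Y}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Slow MHD shocks in three dimensions]{Corrugation instability and uniform stability of slow MHD shocks in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Slow shocks of ideal magnetohydrodynamics have long been expected to be unstable to ripples of the front, but the rigorous results require a very strong magnetic field or a field normal to the front. We study slow Lax shocks of arbitrary strength and inclination in a polytropic gas in three dimensions. In the frame where the magnetic field is aligned with the velocity, we compute the Lopatinskii determinant at zero frequency in closed form and obtain an explicit condition for violent instability. For every $\ga>1$, it holds for all slow shocks with pressure ratio at least $\ga+1$, whatever the size and direction of the field. This proves the instability of strong slow shocks predicted by Stone and Edelman. The restriction on the strength cannot be dropped: we also construct an open set of oblique slow shocks that are uniformly stable.
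\end{abstract}

\keywords{ideal MHD, slow shock, aligned fields, corrugation instability, Lopatinskii determinant}
\subjclass[2020]{35L65, 35L67, 76E25, 76W05}
\maketitle

\section{Introduction}\label{sec1}

Ideal compressible magnetohydrodynamics (MHD) in three space dimensions is described by the system
\begin{equation}\label{mhd}
\begin{cases}
\p_t\rho+\dv(\rho\bu)=0,\\
\p_t(\rho\bu)+\dv(\rho\bu\otimes\bu-\bh\otimes\bh)+\nabla P=0,\\
\p_t\big(\rho B-p+\frac12|\bh|^2\big)+\dv\big(\rho B\bu+\bh\times(\bu\times\bh)\big)=0,\\
\p_t\bh+\curl(\bh\times\bu)=0,\qquad \dv\bh=0,
\end{cases}
\end{equation}
for the density $\rho$, the velocity $\bu$, the pressure $p$ and the magnetic field $\bh$. The gas is polytropic with exponent $\ga>1$. Its sound speed, enthalpy, Bernoulli function and total pressure are given by
\[
c^2=\frac{\ga p}{\rho},\qquad I=\frac{c^2}{\ga-1},\qquad B=\tfrac12|\bu|^2+I,\qquad P=p+\tfrac12|\bh|^2 .
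\]
The slow and fast speeds $c_s\le c_f$ in the direction $x_1$ are the nonnegative roots of $z^4-(c^2+|\bh|^2/\rho)z^2+c^2h_1^2/\rho=0$.

Write \eqref{mhd} as $\p_tf_0+\sum_j\p_jf_j=0$, where $\dv\bh=0$ counts as a conservation law with zero density. A \emph{slow shock} consists of two constant states $U_\pm$ in $\pm x_1>0$, with positive density and pressure, which satisfy $[f_1]:=f_1(U_+)-f_1(U_-)=0$ and
\begin{equation}\label{lax}
c_{s-}<u_{1-}<\frac{|h_1|}{\sqrt{\rho_-}},\qquad 0<u_{1+}<c_{s+},\qquad \rho_+>\rho_- .
\end{equation}
It is \emph{parallel} if $\bh_\pm$ are normal to the front, and \emph{oblique} otherwise.

We consider solutions $V_\pm(x_1)e^{\la t+ik_2x_2+ik_3x_3}$ of \eqref{mhd} linearized at $U_\pm$, together with a displacement $\phi e^{\la t+ik_2x_2+ik_3x_3}$ of the front. Here $\re\la>0$ and $k=(k_2,k_3)\in\mathbb R^2$. Let $\E_\pm(\la,k)$ be the space of the values $V_\pm(0)$ of those solutions that decay as $x_1\to\pm\infty$. If dots denote first variations, the linearized Rankine--Hugoniot conditions are
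\begin{equation}\label{Gamma}
\Gamma(V_-,V_+,\phi):=[\dot f_1]-\phi\,[\la f_0+ik_2f_2+ik_3f_3]=0 .
\end{equation}
Following Majda \cite{Majda}, the shock is called \emph{violently unstable} if $\Gamma$ has a nontrivial kernel in $\E_-\times\E_+\times\mathbb C$ for some $(\la,k)$. It is called \emph{uniformly stable} if there is $c_0>0$ such that
\begin{equation}\label{UKL}
|\Gamma(V_-,V_+,\phi)|\ge c_0(|V_-|+|V_+|+|\phi|)\quad\text{on }\E_-\times\E_+\times\mathbb C
\end{equation}
whenever $|\la|^2+|k|^2=1$ and $\re\la>0$. By scaling, a violently unstable shock has modes whose growth rate is proportional to the wave number, so its linearized problem is ill-posed in the sense of Hadamard.

\begin{problem}\label{prob}
(Corrugation problem.) Is every strong slow shock violently unstable in three dimensions, whatever the size and the direction of the magnetic field? Is every oblique slow shock violently unstable, whatever its strength?
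\end{problem}

The stability theory of MHD shocks goes back to Gardner and Kruskal \cite{GK}, and fast shocks in two dimensions were analyzed by Trakhinin \cite{Trakhinin}. Slow shocks are harder to treat because they emit waves on both sides. Unstable ones were found by numerical and asymptotic methods in \cite{LD,Edelman,Filippova}; see also \cite{Bethune}. Stone and Edelman \cite{SE} studied the limit of large sonic Mach number. They found a range of inclinations in which the shock is stable to perturbations in the plane of the fields, but concluded that strong slow shocks are always unstable in three dimensions. Their evidence is a formal normal mode analysis supported by simulations. Their conclusion has also been read as the suggestion that oblique slow shocks are unconditionally unstable \cite{Imamura}.

Rigorous results are of two kinds. The first concerns the limit of an infinitely strong field. There, instability was proved by Blokhin and his collaborators (see \cite{BT}) and, for parallel shocks, by Freist\"uhler and Trakhinin \cite{FT}, with refinements by Barker, Monteiro and Zumbrun \cite{BMZ}. The second concerns parallel shocks in an isothermal gas, for which Freist\"uhler, Kleber and Schropp \cite{FKS} found explicitly where the Lopatinskii determinant vanishes at $\la=0$. The nonparallel three-dimensional case and the stability of weak slow shocks are both left for further study in \cite{BMZ}. To our knowledge, the evidence that stable slow shocks exist has been numerical \cite{Filippova,BMZ}. M\'etivier's stability theorem for weak shocks \cite{Metivier} concerns extreme characteristic families, and it can fail for the other families \cite{FS}.

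We show that the answer to the first question in Problem \ref{prob} is yes, with an explicit bound on the strength, and that the answer to the second is no.

The method comes from the work of Weng and Yang \cite{WY} on steady super-Alfv\'enic shocks in nozzles. For aligned fields $\bh=\kappa\rho\bu$, a class of flows studied by Grad \cite{Grad}, they split the steady equations into transport equations for $B$, $\kappa$ and the entropy, and a first order system involving the curl of $(1-\kappa^2\rho)\bu$. The normal momentum balance and the mass flux then lead to one scalar solvability condition, which locates the shock. Our starting point is that \emph{every} slow shock has aligned fields in the frame of de Hoffmann and Teller \cite{HT}. In this frame the same splitting solves the normal mode problem at $\la=0$, once the Alfv\'en waves are added, and again leaves one scalar. We compare its sign with that of the one-dimensional determinant. Such sign comparisons are a standard way to detect instability \cite{GZ,Serre,FKS}. The work here lies in determining both signs for all slow shocks.

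Section \ref{sec2} introduces the aligned frame and states the results. Section \ref{sec3} proves the instability criterion, and Section \ref{sec4} constructs the uniformly stable shocks.

\section{Reformulation in the Aligned Frame and Main Results}\label{sec2}

By \eqref{lax}, $h_1\neq0$. The quantities $E_j=u_1h_j-u_jh_1$, $j=2,3$, are continuous across the front, so a tangential Galilean transformation makes them vanish on both sides. Then $\bh=\kappa\rho\bu$, where $\kappa=h_1/m$ and $m=\rho u_1$. Using the scalings of \eqref{mhd} and the symmetry $\bh\mapsto-\bh$, we arrange that $m=h_1=1$. Put $\tau=1/\rho$, so that $0<\tau_+<\tau_-<1$ by \eqref{lax}. The tangential part of $(1-\tau)\bh$ is continuous. After a rotation we therefore have
\begin{equation}\label{aligned}
\bh=\rho\bu=(1,T,0),\qquad T_\pm\ge0 .
\end{equation}
These transformations preserve violent instability and uniform stability. The remaining jump conditions are $[(1-\tau)T]=[\tau+P]=[B]=0$. In terms of $\bd=\bu_--\bu_+=(d_1,d_2,0)$ they give
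\begin{equation}\label{RH}
\begin{gathered}
d_1=\tau_--\tau_+,\qquad d_2=T_--T_+,\qquad d_1T_\pm=(1-\tau_\mp)d_2,\\
[p]=d_1+T_+d_2+\tfrac12d_2^2,\qquad [I]=\bu_+\cdot\bd+\tfrac12|\bd|^2 .
\end{gathered}
\end{equation}
Let $r=d_1/\tau_+=[\rho]/\rho_-$ and $\chi=d_2^2/(2[p])\in[0,1)$. By \eqref{RH}, $[I]=[p]\big(\tau_++\frac12(1+\chi)d_1\big)$. Since also $[I]=\frac{\ga}{\ga-1}(\tau_+[p]-p_-d_1)$, we obtain
\begin{equation}\label{Hug}
\frac1r=\frac{\ga p_-}{[p]}+\frac{\ga-1}{2}(1+\chi).
\end{equation}
Thus $(\tau_-,\tau_+,T_-)$ determines the shock, and slow shocks form a relatively open set of such triples with $T_-\ge0$. In particular, every parallel slow shock is a limit of oblique ones.

On each side we set
\[
b=|\bh|,\quad \be=\bh/b,\quad q=|\bu|=\tau b,\quad c_a^2=\tau b^2,\quad c_T^{-2}=c^{-2}+c_a^{-2},\quad g=\frac{T}{\tau b^2}=\frac{u_2}{q^2}.
\]
Here $c_a$ is the Alfv\'en speed and $c_T$ is the cusp speed. The Alfv\'en number is $A=q/c_a=\sqrt\tau$, the Mach number is $M=q/c$, and $M_j=u_j/c$. The matrix
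\begin{equation}\label{N}
\sN=\begin{pmatrix}M_1^2&M_1M_2\\ M_1M_2&M_2^2+\tau\end{pmatrix}
\end{equation}
has eigenvalues $(u_1/c_s)^2$ and $(u_1/c_f)^2$, and $\det(1-\sN)=(1-\tau)(1-w)$ with $w=M_1^2+M_2^2/(1-\tau)$. Hence \eqref{lax} gives $w_->1>w_+$. The coefficient that governs the type of the steady equations in \cite{WY} is
\begin{equation}\label{C}
C=\frac{A^2+M^2-1}{A^2}=c_a^2\Big(\frac1{c_T^2}-\frac1{q^2}\Big)=M_1^2-\frac{1-\tau}{\tau}(1-w).
\end{equation}
We have $C_->0$, while $C_+$ can have either sign. Put $\hat q=\max\{q_+,c_{T+}\}$, $\hat C=\max\{C_+,0\}$, and
\begin{equation}\label{XYZ}
\begin{aligned}
Z&=\frac1{A_+b_+^2}+\frac1{A_-b_-^2}+d_2g_-,&
\Xi&=A_+g_+\Big(1+\frac{d_1}{1+A_+}\Big)+(A_--d_1)g_-,\\
X&=\frac{\tau_+Z}{q_+^2}+g_+\Xi,&
Y&=\frac{Z}{q_+\hat q}+g_+(g_+-g_-)+\frac{Z-d_2g_+}{I_+}.
\end{aligned}
\end{equation}
The scalar mentioned in the introduction is
\begin{equation}\label{J}
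\J=d_1Y-\hat CX .
\end{equation}

\begin{theorem}\label{thmA}
Let $\ga>1$. Every slow shock with $\J>0$ is violently unstable. More precisely, in the frame \eqref{aligned} it has a normal mode with $k=(0,1)$ and real $\la>0$. Each of the following conditions implies $\J>0$:
\begin{enumerate}
\item[(i)] $p_+\ge(\ga+1)p_-$, which holds in particular if $u_{1-}^2\ge(\ga+1)c_-^2$;
\item[(ii)] $A_+^2+M_+^2\le1$;
\item[(iii)] $\displaystyle\rho_+u_{1+}^2\le\frac{\ga+1}{2\ga}\,\frac{[p]}{p_+}\,|\bh_+|^2$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thmB}
Let $\ga>1$. There is $A_*\in(0,1)$, depending only on $\ga$, with the following property. For each $A_0\in(0,1)\setminus\{A_*\}$ there is $r_0>0$ such that every parallel slow shock with $A_-=A_0$ and $0<r<r_0$ is uniformly stable, and so are all slow shocks sufficiently close to it. In particular, there is a nonempty open set of uniformly stable oblique slow shocks.
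\end{theorem}

\begin{remark}
Condition (i) does not involve the magnetic field, and it answers the first question in Problem \ref{prob}. Theorem \ref{thmB} answers the second. Condition (ii) says that the downstream flow is not faster than the cusp speed. Condition (iii) replaces the limit of an infinite field by an explicit bound, valid for all strengths and inclinations.
\end{remark}

\begin{remark}
For a parallel shock, $\J>0$ if and only if
\begin{equation}\label{Jpar}
C_+<r\big(1+(\ga-1)M_+^2\big),
\end{equation}
and $\J=0$ corresponds to equality. This is the counterpart of the isothermal neutral curve of \cite{FKS}. By Lemma \ref{lem:zero} below, no slow shock with $\J=0$ is uniformly stable. We do not claim that $\J<0$ implies stability. Both theorems concern the linearized problem.
\end{remark}

\section{The instability criterion}\label{sec3}

Let $\varrho=\dot\rho/\rho-\dot p/(\rho c^2)$, so that $\dot I=\tau\dot p-I\varrho$. Let $\p_\parallel=\be\cdot\nabla$ and $\D=\p_t+q\p_\parallel$. The linearized equations for $V=(\dot p,\dot\bu,\dot\bh,\varrho)$ are
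\begin{equation}\label{lin}
\D\dot p+\rho c^2\dv\dot\bu=0,\quad \rho\D\dot\bu+\nabla\dot P=b\,\p_\parallel\dot\bh,\quad
\D\dot\bh=b\,\p_\parallel\dot\bu-\bh\dv\dot\bu,\quad \D\varrho=0,
\end{equation}
together with $\dv\dot\bh=0$. The system \eqref{lin} is symmetric hyperbolic, and the front is noncharacteristic by \eqref{lax}. Normal modes therefore solve an ODE $V'=\mathcal G(\la,k)V$. The system implies $\D\dv\dot\bh=0$. By the equation for $\dot h_1$, the constraint $\dv\dot\bh=0$ defines the invariant hyperplane
\[
\mathcal V(\la,k)=\{\la\dot h_1=ik_2\dot E_2+ik_3\dot E_3\},
\]
which depends continuously on $(\la,k)\ne0$. Put $\bK=(\si,ik_2,ik_3)$, $K_\parallel=\be\cdot\bK$ and $\Omega=\la+qK_\parallel$. Squares of complex vectors are taken without conjugation. Up to a constant factor, the characteristic polynomial of $\mathcal G$ on $\mathcal V$ is the product of the entropy, Alfv\'en and magnetoacoustic factors,
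\begin{equation}\label{char}
\Omega\,\big(\Omega^2-c_a^2K_\parallel^2\big)\big(\Omega^4-(c^2+c_a^2)\Omega^2\bK^2+c^2c_a^2K_\parallel^2\bK^2\big).
\end{equation}
By hyperbolicity, no root $\si$ is purely imaginary when $\re\la>0$, so the decaying roots can be counted at $k=0$. Upstream there are one Alfv\'en root and one magnetoacoustic root. Downstream there are the entropy root, one Alfv\'en root and two magnetoacoustic roots. Hence $\dim\E_-=2$ and $\dim\E_+=4$.

\subsection{A real determinant}
We now take the wave vector $(0,k)$ with $k\ge0$. We let $\dot u_3,\dot h_3$ be multiples of $\sin kx_3$ and the other unknowns multiples of $\cos kx_3$; that is, we remove a factor $-i$ from $\dot u_3,\dot h_3$. The problem is then real for real $\la$. On $\mathcal V$ there is a unique $\zeta$ with
\[
\dot h_1=-k\zeta,\qquad \dot u_3-\tau\dot h_3=\la\zeta .
\]

The only nonzero component of $[f_3]$ is $[P]=d_1$, in the third momentum equation. By Galilean invariance, the term $\la\phi[f_0]$ in \eqref{Gamma} is accounted for by replacing $\dot u_1$ with $\dot u_1-\la\phi$ on both sides. With this replacement understood, put
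\[
\dot\kappa=\dot h_1-\dot m,\qquad \dot E=\dot E_2,\qquad \bpi=(\pi_1,\pi_2)=(\dot u_1-\dot h_1+\dot P,\ \dot u_2-\dot h_2).
\]
The flux of the $j$-th component of momentum, $j=1,2$, has variation $\pi_j+u_j\dot m-h_j\dot h_1$. The energy flux is $mB+h_2E_2+h_3E_3$. Thus \eqref{Gamma} is equivalent to the vanishing of
\begin{equation}\label{rows}
\begin{gathered}
\Gamma_1=[\zeta],\qquad \Gamma_2=[\dot u_3-\dot h_3]+kd_1\phi,\qquad \Gamma_3=[\dot B+T\dot E],\\
\Gamma_4=[\pi_1]-d_1(\dot h_{1+}-\dot\kappa_-),\qquad \Gamma_5=[\pi_2]+d_2\dot\kappa_-,\qquad \Gamma_6=[\dot\kappa],\qquad\Gamma_7=[\dot E].
\end{gathered}
\end{equation}

To give the determinant of \eqref{rows} a sign, we must orient the spaces $\E_\pm$. The \emph{entropy wave} has $\varrho=1$ and all other components zero. For $k>0$, the decaying \emph{Alfv\'en wave} on the side $\pm$, normalized by $\dot E=1$, is
\begin{equation}\label{alf}
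(\dot u_1,\dot u_2)=\frac{(T,-1)}{b^2(1\pm A)},\qquad \dot u_3=-\frac{\si\dot u_1}{k},\qquad \dot\bh=\mp\frac{\dot\bu}{A},\qquad\dot p=\varrho=0 ,
\end{equation}
where $\si=-\la/(\tau\pm A)$. We use the subscripts $\parallel$ and $\perp$ for components along and across $\be$, and define
\[
\ell=\frac{\dot p}{\rho c^2}-\frac{\dot h_\parallel}{b}.
\]

\begin{lemma}\label{lem:or}
Let $\la,k>0$. The kernel of $(\dot u_\parallel,\ell)$ on $\E_+$ is spanned by the Alfv\'en and entropy waves. The kernel of $\ell$ on $\E_-$ is spanned by the Alfv\'en wave.
\end{lemma}

\begin{proof}
From \eqref{lin} and $\dv\dot\bh=0$ we get
\[
\D\ell=-\p_\parallel\dot u_\parallel,\qquad \rho\D\dot u_\parallel=-\p_\parallel\dot p,\qquad \D^2\dot p=c^2\nabla^2\dot P,\qquad \dot P=(1+c_a^2/c^2)\dot p-b^2\ell .
\]
Hence $\xi=(\dot u_\parallel+q\ell)/\la$ satisfies $\ell=-\p_\parallel\xi$, $\dot u_\parallel=\D\xi$, and
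\[
\big(\D^4-(c^2+c_a^2)\D^2\nabla^2+c^2c_a^2\p_\parallel^2\nabla^2\big)\xi=0 .
\]
Here $\p_\parallel=b^{-1}\p_1$. By the count of roots, a decaying $\xi$ solves a second order ODE downstream, and a first order ODE $\xi'=\si\xi$ with $\si\ne0$ upstream. On the kernels in question we therefore have $\xi\equiv0$. Then $\dot u_\parallel,\ell,\dot p,\dot h_\parallel$ vanish, and \eqref{lin} reduces to the equations of the Alfv\'en and entropy waves. The converse inclusions are clear.
\end{proof}

We call a basis of the real space $\E_-\times\E_+\times\mathbb R$ \emph{positive} if it has the orientation of the following list:
\begin{enumerate}
\item[1--3.] the upstream Alfv\'en wave, the downstream Alfv\'en wave, the entropy wave;
\item[4--5.] two vectors of $\E_+$ on which $(\dot u_\parallel,\ell)$ has positive determinant;
\item[6--7.] the front displacement $\phi=1$, and a vector of $\E_-$ with $\ell>0$.
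\end{enumerate}
By Lemma \ref{lem:or}, this orientation depends continuously on the shock and on $\la,k>0$. It extends continuously to $k=0$, because the spaces $\E_\pm$ do. Let $\Delta(\la,k)$ be the determinant of $(\Gamma_1,\dots,\Gamma_7)$ in a positive orthonormal basis. It is real and continuous for $\la>0$, $k\ge0$, and each of its zeros gives an unstable mode.

\subsection{The determinant at zero frequency}
We first list the waves that become constant along streamlines as $\la\to0$. For later use, we allow any $\bK$ near a nonzero imaginary vector with $K_\parallel=0$. Write $\Omega=zK_\parallel$, that is,
\begin{equation}\label{z}
\la=(z-q)K_\parallel .
\end{equation}
The entropy wave has $z=0$. The Alfv\'en waves have $z=\pm c_a$, $\dot\bu=\be\times\bK$ and $\dot\bh=b\dot\bu/z$. Substitution in \eqref{lin} shows that
\begin{equation}\label{slow}
\dot p=\rho z^2,\quad \dot u_\parallel=-z,\quad \dot h_\parallel=b\Big(\frac{z^2}{c^2}-1\Big),\quad
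\dot\bh_\perp=-\frac{\dot h_\parallel K_\parallel}{\bK_\perp^2}\bK_\perp,\quad \dot\bu_\perp=\frac zb\dot\bh_\perp,\quad\varrho=0
\end{equation}
is a solution, with $\ell=1$, provided that
\[
K_\parallel^2(1-z^2/c_a^2)(1-z^2/c^2)=\bK_\perp^2(z^2/c_T^2-1).
\]
Near $K_\parallel=0$ this equation has two analytic solutions $z_\pm(\bK)$ close to $\pm c_T$. We call the corresponding solutions the \emph{cusp waves}. At $K_\parallel=0$ the five waves just listed are linearly independent.

The other solutions at $\la=0$ are the irrotational aligned flows of \cite{Grad,WY}. They are independent of $x_2$ in our case, and satisfy
\begin{equation}\label{pot}
\dot B=\varrho=0,\qquad \dot\bh=\rho\dot\bu+\dot\rho\bu,\qquad \dot\bu-\dot\bh=\nabla\varphi(x_1,x_3).
\end{equation}
Indeed, \eqref{pot} gives $\dot P=-\bh\cdot\nabla\varphi$, so the momentum, energy and induction equations hold as soon as $\dv\dot\bh=0$. Moreover $\p_\parallel\varphi=C\dot u_\parallel$ and $\nabla_\perp\varphi=(1-\rho)\dot\bu_\perp$. If $C\ne0$, it follows that
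\[
\dot h_1=\frac{\rho(1-w)}{C}\p_1\varphi,\qquad \dot h_3=-\frac{\p_3\varphi}{1-\tau},\qquad \ell=-\frac{\dot u_\parallel}{q}=-\frac{\p_1\varphi}{\tau b^2C}.
\]
The equation $\dv\dot\bh=0$ is elliptic exactly when $(1-w)C<0$. This always holds upstream, and it holds downstream when $C_+<0$. In these cases there is a decaying solution $\varphi=e^{\si x_1}\cos x_3$, which we call the \emph{potential wave}. After normalization it satisfies
\begin{equation}\label{potval}
\ell=1,\qquad\dot u_\parallel=-q,\qquad \dot h_1=(w-1)b^2,\qquad \dot B=\dot\kappa=\dot E=0,\qquad\bpi=0 .
\end{equation}

\begin{lemma}\label{lem:zero}
As $\la\downarrow0$, $\Delta(\la,1)$ converges to a positive multiple of $\J$.
\end{lemma}

\begin{proof}
\emph{The limit spaces.} Here $K_\parallel=\si/b$, and $z_\pm=\pm(c_T-c_1\si^2)+O(\si^4)$ with $c_1>0$. For small $\la>0$, equation \eqref{z} has a small root $\si>0$ for $z=c_a$. It has a small root $\si<0$ for $z=0,-c_a,z_-$, and also for $z_+$ if $q\ge c_T$. (If $q=c_T$, the equation reads $b\la=-c_1\si^3+O(\si^5)$.) Where the potential wave exists, its eigenvalue is real and nonzero, so it continues to a decaying root for small $\la$. These waves exhaust the dimensions of $\E_\pm$.

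Therefore $\E_-$ converges to the span of the Alfv\'en and potential waves. The space $\E_+$ converges to the span of the Alfv\'en wave, the entropy wave and a plane $\Pi$. This plane is spanned by the cusp wave with $z=-c_T$ and a second wave. The second wave is the cusp wave with $z=c_T$ if $C_+\ge0$, and the potential wave if $C_+<0$. On this ordered pair $(\dot u_\parallel,\ell)$ has determinant $c_{T+}+\min\{c_{T+},q_+\}>0$. So the orientation passes to the limit and is described by the same list.

\emph{A basis of $\Pi$.} At $\si=0$ the cusp waves have $\dot P=0$ and
\begin{equation}\label{cuspval}
\dot B=z(z-q),\quad \dot h_1=-\frac{z^2}{c_a^2},\quad \dot E=0,\quad \bpi=\frac{\dot B}{q^2}(u_1,u_2),\quad
\dot\kappa=\frac{\dot B}{qz}=-\frac{\dot B}{q^2}+C\dot h_1 .
\end{equation}
By \eqref{potval} and \eqref{cuspval}, in both cases $(\dot B,-\dot h_1)$ has positive determinant on the ordered pair above, and $\dot\kappa=-\dot B/(q_+\hat q)+\hat C\dot h_1$ on $\Pi$. Let $W_1,W_2\in\Pi$ have $(\dot B,-\dot h_1)=(1,0)$ and $(0,1)$, respectively. We obtain the following values.
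\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|cccccc}
&\dot h_1&\dot B+T\dot E&\pi_1&\pi_2&\dot\kappa&\dot E\\\hline
\text{upstream Alfv\'en}&*&T_-&-A_-g_-&1/(A_-b_-^2)&-g_-&1\\
\text{downstream Alfv\'en}&-\frac{A_+g_+}{1+A_+}&T_+&A_+g_+&-1/(A_+b_+^2)&-g_+&1\\
\text{entropy}&0&-I_+&0&0&-1&0\\
W_1&0&1&\tau_+/q_+^2&g_+&-1/(q_+\hat q)&0\\
W_2&-1&0&0&0&-\hat C&0\\
\text{upstream potential}&1&0&0&0&0&0
\end{array}
\]
The last vector has $\ell>0$, since $w_->1$. With $\phi=1$ inserted in sixth place, these vectors form a positive basis.

\emph{The determinant.} In this basis the last two columns of \eqref{rows} have nonzero entries only in the rows $\Gamma_1,\Gamma_2$, and they contribute the factor $-d_1$. Add the first column to the second. The row $\Gamma_7$ then contributes the factor $-1$. What remains is
\[
\det\begin{pmatrix}
-d_2&-I_+&1&0\\
\Xi&0&\tau_+/q_+^2&d_1\\
-Z&0&g_+&0\\
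g_--g_+&-1&-1/(q_+\hat q)&-\hat C
\end{pmatrix}=I_+(d_1Y-\hat CX),
\]
as one sees by expanding along the last column. The full determinant is $d_1I_+\J$.
\end{proof}

\subsection{The one-dimensional determinant}

\begin{lemma}\label{lem:1d}
Every slow shock satisfies $\Delta(1,0)<0$.
\end{lemma}

\begin{proof}
For $k=0$ we have $\dot h_1=0$, and the pair $(\dot u_3,\dot h_3)$ decouples. In this proof we regard the other vectors as elements of $\mathbb R^2$. Put $F=(\tau,\tau h_2)$ and $\Sigma=(-P,h_2)$. In the Lagrangian mass coordinate $x$, the equations are $\p_tF=\p_x\bu$ and $\p_t\bu=\p_x\Sigma$, and $\dot F=\sN\dot\Sigma-\varrho\bu$. Let $\sR=\sN_+^{1/2}$, whose eigenvalues $k_1,k_2$ lie in $(0,1)$. The outgoing downstream waves are
\[
\dot\Sigma_+=-\sR^{-1}\dot\bu_+,\qquad \dot F_+=-\sR\dot\bu_+-\varrho\bu_+,\qquad\text{with $\dot\bu_+$ and $\varrho$ arbitrary.}
\]
Let $(1,s)$ be the eigenvector of $\sN_-$ for the eigenvalue $\nu=(u_{1-}/c_{s-})^2>1$, and let $\bff=(-s,1)$. The outgoing upstream wave is the fast wave, for which $(\dot F,\dot\bu,\dot\Sigma)$ is a multiple of $(\bff,a\bff,a^2\bff)$ with $a=c_{f-}/u_{1-}>1$. We write the multiple as $y/(a^2-1)$. Then
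\[
\dot\bu_--\dot F_-=(1-\beta)y\bff,\qquad \dot\bu_--\dot\Sigma_-=-\beta y\bff,\qquad \beta=\frac a{1+a}\in(0,1).
\]

The eigenvalue equations read $s=T_-/(1-\tau_-/\nu)$ and $\nu=\tau_-(1+T_-s)/(\ga p_-)$. We claim that
\begin{equation}\label{srange}
T_+\le T_-\le s\le s_0:=\frac{d_2}{d_1}=\frac{T_-}{1-\tau_+}.
\end{equation}
Only the last inequality needs proof. If $s>s_0$, the first equation gives $\nu<\tau_-/\tau_+$. On the other hand, $1+T_-s_0\ge[p]/d_1>\ga p_-/\tau_+$ by \eqref{RH} and \eqref{Hug}, so the second equation gives $\nu>\tau_-/\tau_+$. This proves \eqref{srange}.

\smallskip
\emph{Step 1: orientation.} Consider the upstream Alfv\'en wave $(\dot u_3,\dot h_3)=(-1,-1/A_-)$, the downstream Alfv\'en wave $(\dot u_3,\dot h_3)=(1,-1/A_+)$, and the coordinate vectors of $(\varrho,\dot u_{1+},\dot u_{2+},\phi,y)$. We claim that this basis is positive.

Suppose that the shock is oblique. The first two vectors are the limiting directions of \eqref{alf} as $k\downarrow0$. For $\varrho=0$ we have $\ell=-\be\cdot\dot F/q$. Upstream, $\ell$ has the sign of $y$, because $s>T_-$. Downstream, $(\dot u_\parallel,\ell)=(\be\cdot\dot\bu,\ \sR\be\cdot\dot\bu/q)$. By the Cayley--Hamilton theorem,
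\begin{equation}\label{CH}
\sR=\frac{\sN_++k_1k_2}{k_1+k_2},
\end{equation}
so $\det(\be_+,\sR\be_+)=\tau_+T_+/\big(b_+^2(k_1+k_2)\big)>0$. This proves the claim for oblique shocks. It follows for parallel shocks by continuity.

\smallskip
\emph{Step 2: reduction.} The two Alfv\'en waves enter only $\Gamma_1,\Gamma_2$. They contribute the positive factor $(1-A_-)(1+A_+)(A_-^{-1}+A_+^{-1})$. In the remaining block we replace the unknown $\phi$ by $\mu=\dot m_-=(\dot u_{1-}-\phi-\dot\tau_-)/\tau_-$, which reverses the orientation. On both sides
\[
\dot\bu-(\phi,0)-\dot F=\dot m\bu-(0,\dot E),\qquad \bpi=\dot\bu-(\phi,0)-\dot\Sigma,\qquad \dot B=\bu\cdot\bpi-I\varrho .
\]
Consequently
\begin{align*}
(\Gamma_4,\Gamma_5)&=(1+\sR^{-1})\dot\bu_++\beta y\bff-\mu\bd,\\
-\Gamma_6\bu_+-(0,\Gamma_7)&=(1+\sR)\dot\bu_++\varrho\bu_+-(1-\beta)y\bff+\mu\bd,\\
\Gamma_3-\bu_+\cdot(\Gamma_4,\Gamma_5)-T_+\Gamma_7&=-I_+\varrho+y\,\bd\cdot\bff-\mu|\bd|^2 .
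\end{align*}
These row operations have positive determinant. We eliminate $\varrho$, with the negative pivot $-I_+$, and $\dot\bu_+$, with the positive definite pivot $1+\sR^{-1}$. The second line becomes $\mu\mathbf a-y\mathbf b$, where
\[
\mathbf a=(1+\sR)\bd-\frac{|\bd|^2}{I_+}\bu_+,\qquad
\mathbf b=(1-\beta+\beta\sR)\bff-\frac{\bd\cdot\bff}{I_+}\bu_+ .
\]
Hence $\Delta(1,0)$ has the sign of $-\det(\mathbf a,\mathbf b)$.

\smallskip
\emph{Step 3: $\det(\mathbf a,\mathbf b)>0$.} We drop the subscript $+$. By \eqref{CH}, $1+\sR=\alpha_0+\alpha_1\sN$ and $1-\beta+\beta\sR=\beta_0+\beta_1\sN$, where
\[
\alpha_0>1>\beta_0>0,\qquad \alpha_1>\beta_1>0,\qquad \alpha_0+\alpha_1=2+\frac{(1-k_1)(1-k_2)}{k_1+k_2}>2 .
\]
Let $\bn=(-T,1)$ and $\omega=\alpha_0\tau_-+\alpha_1\tau$. We have $\bn\cdot\bu=0$, $\bn\cdot\bd=\tau_-d_2$ and $\sN\bn=(0,\tau)$. The first row of $\sN$ is $M_1^2(1,T)$. Therefore
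\begin{gather*}
\bn\cdot\mathbf a=\omega d_2,\qquad \bn\cdot\mathbf b=\beta_0(1+Ts)+\beta_1\tau>0,\\
-\mathbf b_1=\beta_0s+\beta_1M_1^2(s-T)+\frac\tau I(d_2-sd_1).
\end{gather*}
Since $I>\bu\cdot\bd=\tau(d_1+Td_2)$, we also have $\mathbf a_1>d_1-\tau|\bd|^2/I>-\tau\tau_-d_2^2/I$. It follows that
\[
\det(\mathbf a,\mathbf b)=\mathbf a_1\,\bn\cdot\mathbf b-\mathbf b_1\,\bn\cdot\mathbf a>d_2\Phi(s),\qquad
\Phi(s):=-\omega\mathbf b_1-\frac{\tau\tau_-d_2}{I}\,\bn\cdot\mathbf b .
\]
With the other quantities fixed, $\Phi$ is affine in $s$. By \eqref{srange} it suffices to check the endpoints $T$ and $s_0$. Using $\omega-\beta_1\tau\ge\beta_0\tau_-$ and $(1-\tau_-)d_2=Td_1$, we find
\[
\Phi(T)=\omega\beta_0T+\frac{\tau\tau_-d_2}{I}\big(\omega-\beta_1\tau-\beta_0(1+T^2)\big)\ge\beta_0T\Big(\omega-\tau_-\frac{\bu\cdot\bd}{I}\Big)\ge0 .
\]
Using $s_0-T=\tau_-s_0$ and $\tau^2/I=(\ga-1)M_1^2$, we find
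\[
\Phi(s_0)=s_0\beta_0\Big(\omega-\tau_-\frac{\bu\cdot\bd}{I}\Big)+s_0\beta_1\tau_-M_1^2\big(\omega-(\ga-1)d_1\big)\ge0,
\]
because $\omega>2\tau>(\ga-1)d_1$ by \eqref{Hug}. This completes the proof.
\end{proof}

\subsection{The sign of \texorpdfstring{$\J$}{J}}
In this subsection, state variables without a subscript are taken downstream.

\begin{lemma}\label{lem:J}
If $C\le(\ga-1)rM_1^2$, then $\J>0$.
\end{lemma}

\begin{proof}
Write $Z=Z_0+d_2g_-$ and $Y=Y_0+(Z-d_2g)/I$. Since $\hat q<c_a$ and $Z>1/(Ab^2)$,
\begin{equation}\label{Y0}
Y_0=\frac Z{q\hat q}+g^2-gg_->\frac1{\tau^2b^4}+\frac{T^2}{\tau^2b^4}-\frac{TT_-}{\tau\tau_-b^2b_-^2}>0 ,
\end{equation}
where we used $\tau<\tau_-$ and $TT_-<b_-^2$.

\emph{The case $C\le0$.} We must show that $Y>0$. If $g\le g_-$, this follows from \eqref{Y0}. If $g>g_-$, then $IY>Z_0+(g-g_-)(gI-d_2)$, so we may assume $gI<d_2$. Now $I>u_2d_2+\frac12d_2^2$ by \eqref{RH}, and $gu_2=1-b^{-2}$. Hence
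\[
IY>Z_0+g(gI-d_2)\ge\frac1{b^2}+\frac{(gd_2)^2}{2}-\frac{gd_2}{b^2}\ge\frac1{b^2}-\frac1{2b^4}>0 .
\]

\emph{The case $C>0$.} Now $\hat q=q$ and $q^2Y_0=Z+u_2(g-g_-)$. By \eqref{Y0} and $I>u_2d_2$, we have $IY>Z+d_2g(q^2Y_0-1)$. Also $\tau X=Z/b^2+\tau g\Xi$. Thus
\[
IY-\tau X>g\big\{\tau TZ+d_2(q^2Y_0-1)-\tau\Xi\big\}.
\]
Insert \eqref{XYZ}, and collect the terms with denominators $b^2$ and $b_-^2$. By \eqref{RH}, the expression in braces equals
\[
\frac{d_2}{b^2}\Big(\frac{1-A}{A}-\frac{A(1-\tau_-)}{1+A}\Big)+\frac{(1-\tau)A_-d_2+d_2^2T_-+\tau d_1T_-}{\tau_-b_-^2}.
\]
This is nonnegative, because $1-\tau_-<1-A^2$. Hence $IY>\tau X$. Moreover $X>0$, since $A_->\tau_->d_1$. We conclude that
\[
\J>X\Big(\frac{\tau d_1}{I}-C\Big)=X\big((\ga-1)rM_1^2-C\big)\ge0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $\J>0$. By Lemmas \ref{lem:zero} and \ref{lem:1d}, $\Delta$ changes sign on the segment from $(1,0)$ to $(\la,1)$ when $\la>0$ is small. So it has a zero with $\la,k>0$, and rescaling gives a mode with $k=1$.

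It remains to check the hypothesis of Lemma \ref{lem:J} under (i)--(iii). Condition (ii) means $C\le0$. For the other two, put $\delta=[p]/p_+$. We have $M_1^2=\tau/(\ga p)$ and $T/(1-\tau)\le d_2/d_1$. So \eqref{RH} and \eqref{Hug} give
\begin{equation}\label{w}
w\le M_1^2\,\frac{d_1+Td_2}{d_1}=\frac{(1-\chi)\delta}{\ga r}=(1-\chi)(1-\delta)+\frac{\ga-1}{2\ga}(1-\chi^2)\delta\le1-\frac{\ga+1}{2\ga}\delta .
\end{equation}

Assume (i). Then $w\le\frac12$, so $1-w\ge w\ge M_1^2$. Since $(1-\tau)/\tau>r$, \eqref{C} gives $C<(1-r)M_1^2$. By \eqref{Hug}, $1/r<\ga$, that is, $1-r<(\ga-1)r$. So Lemma \ref{lem:J} applies. For the last assertion in (i), note that every slow shock satisfies
\[
\frac{\tau_-}{[p]}\le\frac{\tau_-}{d_1}=1+\frac1r<\frac{\ga p_+}{[p]}
\]
by \eqref{Hug}. Hence $p_+/p_->\tau_-/(\ga p_-)=u_{1-}^2/c_-^2$.

Assume (iii). Then $w\le1-\tau/b^2$ by \eqref{w}. Since $w=M_1^2(b^2-\tau)/(1-\tau)$, \eqref{C} gives
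\[
\tau C=(1-\tau)\Big(\frac{b^2w}{b^2-\tau}-1\Big)\le0 .\qedhere
\]
\end{proof}

\section{Uniformly stable slow shocks}\label{sec4}

We first treat weak parallel shocks and then perturb them. We shall often use the following consequence of hyperbolicity. If a group of roots $\si$ of \eqref{char} varies continuously over a connected set of states and frequencies with $\re\la>0$, then the number of them with $\re\si<0$ is constant.

\subsection{The normal modes of a parallel shock}
Let $T_\pm=0$ and $\la\ne0$. By rotation and scaling, any nonzero wave vector can be taken to be $(0,1)$. We use the unknowns of Section \ref{sec3}, now with complex $\la$. The space $\mathcal V$ is the direct sum of three invariant parts: the entropy part, the Alfv\'en part $(\dot u_2,\dot h_2)$, and a four-dimensional magnetoacoustic part. Put
\[
\vs=\tau\si/\la,\qquad \Lambda=\la^2,\qquad H(\vs)=M^2(1+\vs)^2-\vs^2,
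\]
and define a vector $V(\vs)$ of the magnetoacoustic part by
\begin{equation}\label{Vs}
\dot p=\tau(1+\vs)^2,\quad\dot u_1=-\tau\vs(1+\vs),\quad \dot h_1=H,\quad \dot u_3=-\la(1+\vs)H,\quad \dot h_3=-\la\vs H/\tau .
\end{equation}
Then $V(\vs)e^{\si x_1}$ satisfies all the equations \eqref{lin} except the third momentum equation, which becomes
\begin{equation}\label{disp}
\Lambda H\big(\vs^2-\tau(1+\vs)^2\big)=\tau^2\big(H+\tau(1+\vs)^2\big).
\end{equation}
Since $M\ne1$, the polynomials $\dot p,\dot u_1,\dot h_1,\dot h_3$ form a basis of the polynomials of degree at most three. So on the magnetoacoustic part $\tau\mathcal G/\la$ is similar to the companion matrix of \eqref{disp}. It has one Jordan block for each root, and its invariant subspaces are spanned by values and divided differences of $V$.

\begin{lemma}\label{lem:cont}
Fix a parallel slow shock with $C_+\ne0$, and a point $(\la_0,k_0)\ne0$ with $\re\la_0\ge0$. Then $\E_\pm$ have limits as the shock tends to the fixed one and $(\la,k)\to(\la_0,k_0)$ with $\re\la>0$. If $\Gamma$ is injective on the limit spaces for all such $(\la_0,k_0)$, then all slow shocks near the fixed one are uniformly stable.
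\end{lemma}

General continuity results of this kind are due to M\'etivier and Zumbrun \cite{MZ}. We give a direct proof.

\begin{proof}
Spectral projections onto separated groups of eigenvalues are continuous. So it suffices to consider $\re\la_0=0$ and the group issuing from one purely imaginary eigenvalue. The number of decaying roots in this group is constant nearby.

If $k_0=0$, the eigenvalue is $-\la_0/a$, where $a\neq0$ is a characteristic speed. Replacing $\la_0$ by $\la_0+\varepsilon$ shows that the whole group lies in one half-plane.

If $k_0\ne0$ and $\la_0\ne0$, then $\Lambda<0$. The entropy root $\vs=-1$ and the Alfv\'en roots, given by $\vs^2=\tau(1+\vs)^2$, are distinct and do not solve \eqref{disp}. So the eigenvalue has a single Jordan block. Such a block has exactly one invariant subspace of each dimension, which determines the limit.

If $\la_0=0$, then by \eqref{char} and $C_\pm\ne0$ the eigenvalue $0$ has multiplicity five, and the other two eigenvalues are simple. Since $z\ne q$ for each of the five waves listed after \eqref{z}, the implicit function theorem solves \eqref{z} for $\si$. This gives five continuous eigenvalues with continuous, independent eigenvectors. Each eigenvalue stays in one half-plane for $\re\la>0$, so the limit exists.

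The last assertion follows from the compactness of the set $|\la|^2+|k|^2=1$, $\re\la\ge0$.
\end{proof}

For $\re\la=0$, a decaying root will mean a limit of decaying roots. We next reduce the jump conditions \eqref{rows} for $\la\neq0$. The conditions $\Gamma_5=\Gamma_7=0$ involve only the two Alfv\'en waves, and by \eqref{alf} they force both amplitudes to vanish. On the magnetoacoustic part define four linear functionals by their values on $V(\vs)$:
\[
\sH=H,\qquad \sB=\tau(1+\vs),\qquad \sY=\tau(1-M^2)(1+\vs)^2,\qquad \sG=\frac{1-\tau}{\tau}\,\vs H .
\]
Then $\dot h_1=\sH$, $\dot u_1+\dot p=\sB$, $\dot p+\dot\tau=\sY-\tau\varrho$ and $\dot u_3-\dot h_3=\la(\sG-\sH)$. Let $\mu$ be the common value of $\dot m_\pm$. The remaining conditions are
\begin{gather*}
[\sH]=0,\qquad \mu d_1=[\sB]=-[\sB-\sY]-\tau_+\varrho,\qquad \la\phi=\sB_--\sY_--\mu\tau_-,\\
I_+\varrho=-d_1(\sY_-+[\sB]),\qquad \la[\sG]=-d_1\phi .
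\end{gather*}
We eliminate $\mu,\varrho,\phi$, which all vanish if the magnetoacoustic parts do. With $\eta=\tau_+d_1/I_+$, this leaves
\begin{equation}\label{red}
\begin{cases}
[\sH]=0,\\
(2-\eta)[\sB]=\sY_+-(1-\eta)\sY_-,\\
\Lambda[\sG]=\tau_-[\sB]-d_1(\sB_--\sY_-).
\end{cases}
\end{equation}
These are three equations for the amplitudes of the decaying upstream root $\vs_0$ and the decaying downstream roots $\vs_1,\vs_2$ of \eqref{disp}.

\subsection{The roots for a weak shock}
Fix $\tau_-\in(0,1)$ and let $r\to0$. In limiting expressions we write $\tau$ for $\tau_-$. By \eqref{RH} and \eqref{Hug},
\begin{equation}\label{weak}
\tau_+=\frac{\tau_-}{1+r},\qquad 1-M_\pm^2=\pm\frac{\ga+1}{2}r+O(r^2),\qquad \eta=O(r).
\end{equation}
In particular \eqref{lax} holds for small $r$, and $C_+\to1$.

\begin{lemma}\label{lem:princ}
There is $L>0$ such that the following holds on each side when $r$ is small and $|\Lambda|\ge Lr$. Equation \eqref{disp} has exactly one root with $|(1-M^2)(1+\vs)-2|<1$. This root is simple and is not a decaying root.
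\end{lemma}

\begin{proof}
Put $\varepsilon=1-M^2$ and $y=\varepsilon(1+\vs)$, so that $\varepsilon H=y(2-y)-\varepsilon$. For $|y-2|\le1$, equation \eqref{disp} reads
\begin{equation}\label{y}
y(2-y)=\varepsilon+\frac{\varepsilon}{\Lambda}\Big(\frac{\tau^3}{1-\tau}+O(r)\Big).
\end{equation}
By Rouch\'e's theorem it has exactly one root there. As $\la\to+\infty$, this root tends to the zero $\vs=M/(1-M)$ of $H$, which is positive downstream and negative upstream. So the root is not decaying for large real $\la$. The set $\{\re\la>0,\ |\Lambda|\ge Lr\}$ is connected, and the lemma follows.
\end{proof}

In the variable $x=\vs/(1+\vs)$, equation \eqref{disp} takes the form
\[
-\Lambda=\Psi(x):=\tau^2\frac{(1-x)^2(M^2+\tau-x^2)}{(M^2-x^2)(\tau-x^2)} .
\]
Away from $x=1$, the functions $\Psi_\pm$ of the two sides converge to
\[
\Psi_0(x)=\tau^2\frac{(1-x)(1+\tau-x^2)}{(1+x)(\tau-x^2)} .
\]
Critical points of $\Psi_0$ with positive critical value correspond to waves that glance along the front.

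\begin{lemma}\label{lem:glance}
There is $\tau_*\in(0,1)$, depending only on $\ga$, such that the following holds for $\tau\ne\tau_*$. Every critical point of $\Psi_0$ with positive critical value is simple, and $|\Psi_--\Psi_+|\ge c_1r$ in a fixed neighborhood of it, for some $c_1>0$ and all small $r$.
\end{lemma}

\begin{proof}
The rational function $\Psi_0$ has degree three, so it has four critical points on the Riemann sphere, counted with multiplicity. There is one between any two consecutive zeros or consecutive poles on the real projective line. This gives one in each of the sets
\[
(-\sqrt\tau,\sqrt\tau),\qquad(1,\sqrt{1+\tau}),\qquad(-1,-\sqrt\tau),\qquad\{|x|>\sqrt{1+\tau}\}\cup\{\infty\}.
\]
So all four are simple. The function $\Psi_0$ is positive on the first two sets and negative on the last two. By \eqref{weak}, $\log(\Psi_-/\Psi_+)=r\Theta(x)+O(r^2)$, where
\[
\Theta(x)=2-\frac{\tau}{1+\tau-x^2}\Big(\frac1{\tau-x^2}+\frac{\ga+1}{1-x^2}\Big).
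\]
On the second set $\Theta>2$. The critical point in the first set satisfies
\[
(\tau-x^2)(1+\tau-x^2)=x(1-x^2).
\]
Hence $x>0$, and differentiation gives
\[
\big(1+2(\tau-x^2)\big)\frac{d\tau}{dx}=(1-x)(1+3x)+4x(\tau-x^2)>0 .
\]
Thus $x$ increases from $0$ to $1$ as $\tau$ does. At this point
\[
\Theta=2-\frac1{1-x}-\frac{\ga\tau}{(1-x^2)(1+\tau-x^2)},
\]
which decreases strictly from $1$ to $-\infty$. It therefore vanishes for exactly one value $\tau_*$.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}
Let $A_*=\sqrt{\tau_*}$, and fix $\tau_-=A_0^2\ne\tau_*$. By Lemma \ref{lem:cont} it suffices to show that, for small $r$, $\Gamma$ is injective at every $(\la,k)\ne0$ with $\re\la\ge0$.

For $k=0$, the spaces $\E_\pm$ do not depend on $\la$, and injectivity follows from Lemma \ref{lem:1d}. For $\la=0$, it follows from Lemma \ref{lem:zero}, since
\[
\J=\frac{Z}{\tau_+}\Big(r\big(1+(\ga-1)M_+^2\big)-C_+\Big)<0 .
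\]
Suppose, then, that \eqref{red} has nontrivial solutions along a sequence with $r\to0$, $\la\ne0$ and $\re\la\ge0$. We may assume that $\la$ and the roots converge on the Riemann sphere. Let $\la_0$ be the limit of $\la$.

\smallskip
\emph{Case 1: $\la_0\ne0$, possibly $\la_0=\infty$.} After division by $\Lambda$, equation \eqref{disp} converges on both sides to the same cubic. The one root that tends to infinity is the root of Lemma \ref{lem:princ}. Therefore $\vs_0,\vs_1,\vs_2$ converge to roots of the cubic.

Divide the third equation of \eqref{red} by $\Lambda$. Up to its sign, the contribution of $V(\vs)$ to \eqref{red} is then, on either side, the polynomial vector
\[
\Big(1+2\vs,\ \ 2\tau(1+\vs),\ \ \frac{1-\tau}{\tau}\vs(1+2\vs)-\frac{\tau^2}{\Lambda}(1+\vs)\Big),
\]
with errors $O(r)$ in the coefficients. Downstream we use the basis formed by $V(\vs_1)$ and the divided difference $V[\vs_1,\vs_2]$. By Vandermonde's formula, the vanishing of the determinant of \eqref{red} gives
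\begin{equation}\label{vdm}
(\vs_0-\vs_1)(\vs_0-\vs_2)=O(r).
\end{equation}
So we may assume that $\vs_0$ and $\vs_1$ have the same limit $\vs_*$.

This limit is not a simple root of the cubic. Otherwise the nearby root $\si$ would lie in the same half-plane for both states, and it could not be decaying on both sides. This excludes $\la_0=\infty$, where the roots $x=-1,\pm\sqrt\tau$ are simple. Moreover $\la_0\vs_*$ is purely imaginary, so $\la_0$ is purely imaginary by hyperbolicity. Thus $\vs_*$ corresponds to one of the critical points in Lemma \ref{lem:glance}, and it is a real double root.

For $\la=\la_0+\varepsilon$, this double root splits into two roots whose imaginary parts are of order $\sqrt\varepsilon$ and of opposite signs. Hence exactly one of the two nearby roots is decaying downstream, and $\vs_2$ stays away from $\vs_*$. By \eqref{vdm}, the points $x_j=\vs_j/(1+\vs_j)$ satisfy $x_0-x_1=O(r)$. On the other hand, $\Psi_-(x_0)=\Psi_+(x_1)=-\Lambda$, and $\Psi_+'\to0$ on the segment from $x_0$ to $x_1$. Therefore
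\[
c_1r\le|\Psi_-(x_0)-\Psi_+(x_0)|=|\Psi_+(x_1)-\Psi_+(x_0)|=o(r),
\]
a contradiction.

\smallskip
\emph{Case 2: $\la_0=0$.} On each side, two roots of \eqref{disp} tend to infinity. The other two tend to the roots of $(1+\tau)(1+\vs)^2=\vs^2$, which are distinct and negative. These bounded roots have $\re\si<0$ for small real $\la>0$, and hence for all small $\la$ with $\re\la>0$. So they are $\vs_1,\vs_2$ downstream, while $\vs_0\to\infty$ upstream.

The pair $(\sH,\sB)$ tends to $(1+2\vs,\tau(1+\vs))$. It therefore controls the downstream amplitudes uniformly, and
\[
|\sY_+|\le c_2r\,(|\sH_+|+|\sB_+|),\qquad |\sG_+|\le c_2(|\sH_+|+|\sB_+|).
\]
By the first two equations of \eqref{red}, the upstream amplitude cannot vanish. We normalize it by $\sB_-=1$, and put $y=\sY_-=(1-M_-^2)(1+\vs_0)$. Then
\[
\sH_-=\frac1\tau\Big(\frac{1+2\vs_0}{1+\vs_0}-y\Big)=O(1+|y|).
\]
By \eqref{disp}, $\Lambda H(\vs_0)\to\tau^3/(1-\tau)$, and so $\Lambda\sG_-\to\tau$. The first two equations of \eqref{red} show that the downstream amplitudes are $O(1+|y|)$, and that
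\[
[\sB]=-\tfrac12y+o(1+|y|).
\]
The third equation gives $[\sB]=-1+o(1+|y|)$. Hence $y\to2$. Now \eqref{y} forces $r/\Lambda\to0$, and Lemma \ref{lem:princ} shows that $\vs_0$ is not a decaying root. This contradiction completes the proof. \qed

\end{document}
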